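\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{\textbf{Regular subshifts beyond the Ramanujan rate}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $d$-regular $\Z^\delta$-subshift is Ramanujan if its correlations are bounded by $d^{-\|n\|_\infty/2}$ times a polynomial. Bondarenko, Grigorchuk and Vdovina constructed such subshifts when $d=q$ is an odd prime power and $\delta<q$. We show that this rate is not optimal. For every prime power $q$ and every $\delta\le q$, there is a $q$-regular $\Z^\delta$-subshift in which the correlation of any two locally constant functions is zero for all but finitely many $n$. Rectangular patterns become independent at the smallest $\ell^\infty$-distance allowed by counting. In dimension two this holds in every degree $d\ge2$, and for $d\geq5$ it can be combined with mixing of all orders. We also prove converse statements. The counting bound can be attained in all directions of $\Z^\delta$ at once if and only if $2\delta\le q+1$. In any extendable $d$-regular subshift, fewer than $\frac32d+3$ coordinate directions have decay $o(d^{-\|n\|_\infty})$. Among algebraic subshifts, the range $\delta\le q$ is sharp for all but finitely many $q$.

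\vspace{0.1cm}\textit{2020 Mathematics Subject Classification}: 37B51, 37A25, 05C48

\textit{Keywords}: subshift, mixing rate, periodic point, Latin square, function field.
\end{abstract}

\section{Introduction}

A connected $(d+1)$-regular graph is Ramanujan when its eigenvalues other than $\pm(d+1)$ lie in $[-2\sqrt d,2\sqrt d]$. On a non-bipartite Ramanujan graph, the non-backtracking walk mixes at the rate $d^{-n/2}$, up to a polynomial factor. Bondarenko, Grigorchuk and Vdovina \cite{BGV} carried this property over to higher dimensions. They call a $\Z^\delta$-subshift of finite type $X$ \textit{$d$-regular} if each rectangular pattern can be enlarged by one layer, on any prescribed side, in exactly $d$ ways. Such a subshift has an invariant measure $\mu$ that is uniform on the patterns of each rectangular shape. Put
\[
\Cor_{f,g}(n)=\int_X(f\circ\sigma^n)g\,d\mu-\int_Xf\,d\mu\int_Xg\,d\mu,\qquad n\in\Z^\delta.
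\]
The subshift is \textit{Ramanujan} if, for some $r\ge0$, all locally constant $f,g$ and all $n\ne0$,
\begin{equation}\label{eq:ram}
|\Cor_{f,g}(n)|\le C_{f,g}\,\|n\|_\infty^r\,d^{-\|n\|_\infty/2}.
\end{equation}

The main theorem of \cite{BGV} gives $q$-regular Ramanujan $\Z^\delta$-subshifts, with $r=1$, for odd prime powers $q$ and $\delta<q$. It builds on an idea of Mozes \cite{Mozes}, on the lattices of \cite{RSV}, and on Drinfeld's proof of the Ramanujan--Petersson conjecture. Problem~1 of \cite{BGV} asks about other degrees and dimensions, and about $r=0$. The later papers \cite{KPV,KV} study the related towers of Ramanujan graphs.

The rate (\ref{eq:ram}) is proposed in \cite{BGV} as the optimal one. This is motivated by the Alon--Boppana theorem of Parzanchevski \cite{Par} for almost-normal directed graphs. However, de Bruijn graphs show that this theorem fails without almost-normality (see \cite{Par}). In this paper we ask how fast a regular subshift can actually mix.

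We say that $X$ has \textit{finite range} if $\Cor_{f,g}$ is finitely supported for all locally constant $f,g$. For a box (a rectangular shape) $B$, let $N(B)$ be the number of patterns on $B$, and put
\[
k(B)=\log_dN(B).
\]
A simple count shows that the patterns on $B$ and $B+n$ can be independent only if
\begin{equation}\label{eq:count}
\|n\|_1\ge k(B).
\end{equation}
Write $d$ as a product of powers of distinct primes, and let $q(d)$ be the smallest of these powers. Thus $q(d)\geq2$, and $q(d)=d$ when $d$ is a prime power. We prove:

\begin{theorem}\label{thm:main}
For every $d\ge2$ and $\delta\le q(d)$, there is a $d$-regular $\Z^\delta$-subshift on $d$ symbols such that, for every box $B$, the patterns on $B$ and $B+n$ are independent whenever $\|n\|_\infty\ge k(B)$. In particular, it has finite range. If $\delta=2$ and $d\ge5$, it can also be chosen mixing of all orders.
\end{theorem}

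These subshifts satisfy (\ref{eq:ram}) with $r=0$, and with $d^{-1/2}$ replaced by any positive number. By (\ref{eq:count}), the threshold $k(B)$ cannot be lowered. The theorem covers every pair $(q,\delta)$ in the main theorem of \cite{BGV}. It answers the strong form of Problem~1 of \cite{BGV} for $\delta\le q(d)$, and hence for all $d$ in dimension two.

The basic examples are relatives of Ledrappier's subshift \cite{Led}. They belong to the algebraic actions of entropy rank one \cite{EL,Sch}. It is a standard consequence of duality that a mixing algebraic subshift has finite range. Our observation is that generators of degree one make the subshift regular and give the optimal threshold. A similar use of coprime polynomials produces orthogonal cellular automata in \cite{MGFL}. Like Ledrappier's subshift, and unlike those of \cite{BGV,Mozes}, our algebraic examples with $\delta\ge2$ are not mixing of all orders. For the last assertion of Theorem~\ref{thm:main} we use a nonlinear rule.

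Most of the paper concerns the limits of this phenomenon. Call a regular subshift \textit{perfect} if it attains (\ref{eq:count}) in every direction. This means that, for every box $B$, the number $k(B)$ is an integer and the patterns on $B$ and $B+n$ are independent whenever $\|n\|_1\ge k(B)$.

\begin{theorem}\label{thm:perfect}
A perfect $d$-regular $\Z^\delta$-subshift exists if $2\delta\le q(d)+1$, and does not exist if $2\delta>d+1$. In particular, for a prime power $d=q$, it exists if and only if $2\delta\le q+1$.
\end{theorem}

The mixing theory of \cite{BGV} is developed for \textit{extendable} subshifts (Definition~\ref{def:ext}). Perfect subshifts are extendable, while those of Theorem~\ref{thm:main} need not be. For extendable subshifts, finite range alone bounds the dimension, whatever the size of the alphabet. The same is true for \textit{algebraic} subshifts, that is, closed invariant subgroups of $W^{\Z^\delta}$ with $W$ a finite abelian group.

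\begin{theorem}\label{thm:converse}
Let $X$ be a $d$-regular $\Z^\delta$-subshift, $d\ge2$.
\begin{enumerate}
\item If $X$ is extendable, then there are fewer than $\frac32d+3$ indices $i$ such that $\Cor_{f,g}(ae_i)=o(d^{-a})$ as $a\to\infty$ for all locally constant $f,g$.
\item If $X$ is algebraic and mixing, then $\delta\le q(d)$, unless $q(d)$ belongs to a fixed finite set of proper powers of $2$ and $3$.
\end{enumerate}
\end{theorem}

Hence, for a prime power $q$, the largest dimension of an extendable $q$-regular subshift of finite range lies between $\lfloor\frac{q+1}2\rfloor$ and $\frac32q+3$. For $q=2,3,4,5$ it equals $1,2,3,3$, respectively (Remark~\ref{rem:small}). The value $q(d)=4$ is a true exception in part~2 (Example~\ref{ex:elliptic}).

We have not determined the exact threshold for extendable subshifts in general, and we have no bound on the dimension for finite-range subshifts that are neither extendable nor algebraic. It also remains possible that the Ramanujan rate becomes optimal in high dimension.

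\begin{problem}
Fix $d\geq2$ and $\theta<d^{-1/2}$. Is the dimension of a $d$-regular subshift with correlations $O(\theta^{\|n\|_\infty})$ bounded? (Theorem~\ref{thm:converse} gives a positive answer for extendable subshifts when $\theta<d^{-1}$.)
\end{problem}

Section~2 contains the basic counting arguments and the bound on the dimension of perfect subshifts. In Section~3 we use periodic points to prove the first part of Theorem~\ref{thm:converse}. Section~4 constructs two-dimensional examples from Latin squares and studies them through a Mealy automaton. The last section treats algebraic subshifts and completes the proofs of the three theorems.

\section{Regular subshifts and the counting bound}

In this section we fix notation, prove (\ref{eq:count}), and study the case of equality.

\vspace{0.2cm}
\textbf{Regular subshifts.}
Let $X\subset W^{\Z^\delta}$ be a nonempty subshift, with $(\sigma^nx)(m)=x(n+m)$. A \textit{box} is a product of $\delta$ finite intervals of integers. A \textit{pattern} on a box $B$ always means a restriction $x|_B$ with $x\in X$. Patterns on $B$ and on $B+n$ are identified by translation. The vectors $\pm e_i$ are called \textit{unit vectors}. For a unit vector $v$, put $B^v=B\cup(B+v)$. For $n\in\Z^\delta$, let $B[n]$ be the smallest box containing $B$ and $B+n$.

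\begin{definition}
Let $d\geq2$. The subshift $X$ is \textit{$d$-regular} if every pattern on every box $B$ has exactly $d$ extensions to $B^v$, for each unit vector $v$.
\end{definition}

If $s$ symbols occur in $X$ and $B=\prod_i[0,m_i]$, then $N(B)=sd^{m_1+\dots+m_\delta}$. The measure $\mu$ gives mass $1/N(B)$ to each pattern on $B$. The definition in \cite{BGV} also requires $X$ to be of finite type, but this is automatic.

\begin{lemma}
A $d$-regular subshift is of finite type.
\end{lemma}
\begin{proof}
Cut a box $B$ into two boxes that overlap in one layer $C$ and have $a$ and $b$ further layers. There are $N(C)d^ad^b=N(B)$ pairs of patterns on these two boxes that agree on $C$. So each such pair comes from a pattern on $B$. By induction, if a configuration restricts to a pattern on every translate of $\{0,1\}^\delta$, then it does so on every box, and therefore lies in $X$.
\end{proof}

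\begin{lemma}\label{lem:count}
Let $X$ be $d$-regular, let $p,p'$ be patterns on a box $B$, and put $N=N(B)$. Then
\[
\mu\big(x|_B=p,\ x|_{B+n}=p'\big)-N^{-2}\ \in\ N^{-2}d^{-\|n\|_1}\Z .
\]
If the patterns on $B$ and $B+n$ are independent, then $\|n\|_1\ge k(B)$.
\end{lemma}
\begin{proof}
The box $B[n]$ carries $Nd^{\|n\|_1}$ equally likely patterns, which gives the first claim. Independence forces all $N^2$ pairs $(p,p')$ to occur, so $N^2\le Nd^{\|n\|_1}$.
\end{proof}

\textbf{Transition matrices.}
Fix a box $B$. For a unit vector $v$, let $A_v$ be the $\{0,1\}$-matrix indexed by the patterns on $B$, with $A_v(p,p')=1$ when $x|_B=p$ and $x|_{B+v}=p'$ for some $x\in X$. Its row and column sums equal $d$, and $A_{-v}=A_v^\top$. Let $T_v$ be the restriction of $\frac1dA_v$ to the vectors with zero sum. It is a contraction for the Euclidean norm, and $T_v^*=T_{-v}$.

A sequence $(v_1,\dots,v_j)$ of unit vectors is \textit{monotone} if no two of its terms are opposite. A \textit{path} of this type is a sequence of patterns $p_0,\dots,p_j$ with $A_{v_i}(p_{i-1},p_i)=1$. The path is \textit{realized} by $x\in X$ if $p_i=x|_{B+v_1+\dots+v_i}$ for all $i$.

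\begin{definition}\label{def:ext}
A regular subshift is \textit{extendable} if, for some box $B$, every path of type $(v,w)$ with $v\perp w$ is realized.
\end{definition}

This is the corner-completion property of \cite{BGV}, required of some block representation of $X$.

\vspace{0.2cm}
\textbf{The case of equality.}
The next argument is modelled on the linear algebra proof that there are at most $d-1$ mutually orthogonal Latin squares of order $d$.

\begin{proposition}\label{prop:perfect}
Let $X$ be a $d$-regular $\Z^\delta$-subshift, and let $B$ be a box for which $k=k(B)\ge2$ is an integer. Suppose that the patterns on $B$ and $B+n$ are independent whenever $\|n\|_1=k$. Then $X$ is extendable and $2\delta\le d+1$.
\end{proposition}
\begin{proof}
Let $(v_1,\dots,v_k)$ be monotone. By independence, any two patterns are joined by a realized path of this type. The matrix $A_{v_1}\cdots A_{v_k}$ has size $d^k$ and row sums $d^k$, so all its entries equal $1$, and every path of this type is realized.

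Shorter monotone paths can be prolonged to length $k$. Hence they are realized too, and they are determined by their type and endpoints. In particular, $X$ is extendable. For $v\perp w$, a point that realizes a path of type $(v,w)$ also realizes a path of type $(w,v)$ with the same endpoints. Thus $A_vA_w=A_wA_v$.

Let $\|\cdot\|$ be the Hilbert--Schmidt norm. A monotone product of $j\le k$ matrices $A_v$ is a $\{0,1\}$-matrix with $d^{k+j}$ ones. Therefore
\begin{equation}\label{eq:HS}
\|T_{v_1}\cdots T_{v_j}\|^2=d^{k-j}-1,\qquad 0\le j\le k.
\end{equation}
Put $Q=T_{e_1}^{k-2}$. For each of the $2\delta-1$ unit vectors $v\ne-e_1$, let $E_v$ be the orthogonal projection onto the range of $QT_v$. These ranges are pairwise orthogonal. Indeed, for two distinct such vectors $v,w$ we may assume $v\perp e_1$. Then
\[
(QT_v)^*QT_w=Q^*\,T_{-v}QT_w=0,
\]
because $(-v,e_1,\dots,e_1,w)$ is monotone of length $k$.

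Let $E_0=I-\sum_vE_v$. By (\ref{eq:HS}) we have $T_{e_1}QT_v=0$, so $T_{e_1}E_v=0$ and $T_{e_1}Q=T_{e_1}E_0Q$. Since the $T_v$ are contractions,
\[
\|E_0Q\|^2\ge\|T_{e_1}Q\|^2=d-1,\qquad \|E_vQ\|^2\ge\|E_vQT_v\|^2=\|QT_v\|^2=d-1 .
\]
Adding these $2\delta$ inequalities gives $d^2-1=\|Q\|^2\ge2\delta(d-1)$.
\end{proof}

\section{Extendable subshifts and periodic points}

In this section we prove the first part of Theorem~\ref{thm:converse}. Fast decay determines the number of periodic patterns exactly. In high dimension, a single periodic point gives rise to too many of them.

Let $X$ be $d$-regular and extendable. Passing to a block representation, we may assume that the box in Definition~\ref{def:ext} is one cell. Call an index $i$ \textit{fast} if it has the property in Theorem~\ref{thm:converse}. Restricting all configurations to the sublattice spanned by the fast directions preserves regularity and extendability. So throughout this section we assume that all indices are fast, and we have to bound $\delta$.

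\vspace{0.2cm}
\textbf{Filling boxes.}
For a set $U$ of unit vectors, let $B^U$ be the box obtained from $B$ by adding one layer on each side $v\in U$. Part (a) of the next lemma is the unique extendability of \cite{BGV}.

\begin{lemma}\label{lem:fill}
\begin{enumerate}
\item[(a)] Any three symbols of a pattern on a $2\times2$ square determine the fourth.
\item[(b)] Patterns on the boxes $B^v$, $v\in U$, that agree on $B$ have a unique common extension to $B^U$.
\item[(c)] If $(v_1,\dots,v_j)$ is monotone with sum $n$, then $(A_{v_1}\cdots A_{v_j})(p,p')$ is the number of patterns on $B[n]$ that equal $p$ on $B$ and $p'$ on $B+n$. In particular, $A_vA_w=A_wA_v$ for $v\perp w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) There are $sd^2$ patterns on the square and $sd^2$ paths along two of its adjacent sides. The restriction map is onto, hence bijective.

(b) A cell of $B^U$ outside $B\cup\bigcup_vB^v$ is a corner of a square in $B^U$ whose other three cells are closer to $B$ in the $\ell^1$-distance. By (a) and induction, the restriction map to compatible families is injective. Both sets have $N(B)d^{|U|}$ elements.

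(c) A pattern on $B[n]$ gives a path for each reordering of $(v_1,\dots,v_j)$. By (a), each of these paths determines the one obtained by exchanging two consecutive steps. The translates of $B$ met by all the reorderings cover $B[n]$. Thus the patterns on $B[n]$ inject into the paths of type $(v_1,\dots,v_j)$. Both sets have $N(B)d^j$ elements.
\end{proof}

\begin{lemma}\label{lem:trace}
For every box $B$ and every $n\ne0$, exactly $d^{\|n\|_1}$ patterns on $B[n]$ have equal restrictions to $B$ and $B+n$.
\end{lemma}
\begin{proof}
Since $i$ is fast, Lemma~\ref{lem:count} shows that the patterns on $B$ and $B+ae_i$ are independent for large $a$. By Lemma~\ref{lem:fill}(c), the operators $T_{\pm e_i}$ are nilpotent. The factors of a monotone product $T_{v_1}\cdots T_{v_j}$ commute, so this product is nilpotent for $j\geq1$. Hence $A_{v_1}\cdots A_{v_j}$ has trace $d^j$, and we apply Lemma~\ref{lem:fill}(c) again.
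\end{proof}

\textbf{The action near a periodic point.}
Apply Lemma~\ref{lem:trace} with $n=e_1$ to larger and larger boxes. By compactness, $\sigma^{e_1}$ has a fixed point $z$. It has at most $d$ fixed points, because finitely many distinct points are distinguished on a large box. The group $\Z^\delta$ permutes these points, so the stabilizer $\Lambda$ of $z$ satisfies
\[
e_1\in\Lambda,\qquad[\Z^\delta:\Lambda]\le d .
\]

For a unit vector $v$, put $H_v=\{n\in\Z^\delta:n\perp v\}$. Let $\Omega_v$ be the set of restrictions to $H_v\cup(H_v+v)$ of the points of $X$ that agree with $z$ on $H_v$. By Lemma~\ref{lem:fill}(a), an element of $\Omega_v$ is determined by its symbol at $v$. For the same reason, for each box $C$ with $0\in C\subset H_v$, the $d$ extensions of $z|_C$ to $C^v$ take all $d$ possible values at $v$. By compactness, $|\Omega_v|=d$.

The group $\Lambda_v=\Lambda\cap H_v$ acts on $\Omega_v$ by translations and fixes the restriction of $z$. Let $\phi_v(n)\in[1,d]$ be the number of fixed points of $n\in\Lambda_v$ in $\Omega_v$.

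\begin{lemma}\label{lem:product}
For every nonzero $n\in\Lambda$,
\[
\prod_{v\perp n}\phi_v(n)\le d^{\|n\|_1}\qquad\text{and}\qquad\sum_{v\perp n}\big(\phi_v(n)-1\big)\le(d-1)\|n\|_1,
\]
where $v$ runs over unit vectors.
\end{lemma}
\begin{proof}
Let $U$ be the set of unit vectors orthogonal to $n$. Put $C=\{0\}[n]$ and $B=\{0\}^U$, so that $C^U=B[n]$. For each $v\in U$ choose $\omega_v\in\Omega_v$ fixed by $n$. The patterns $\omega_v|_{C^v}$ agree with $z$ on $C$, so by Lemma~\ref{lem:fill}(b) they extend to a pattern $p$ on $B[n]$.

We have $p(n)=p(0)$ and $p(n+v)=p(v)$ for $v\in U$. By the uniqueness in Lemma~\ref{lem:fill}(b), the restrictions of $p$ to $B$ and $B+n$ are equal. Different choices give different patterns, so the first inequality follows from Lemma~\ref{lem:trace}. The second follows from the first, since concavity gives $\log_d\phi\ge\frac{\phi-1}{d-1}$ for $1\le\phi\le d$.
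\end{proof}

We now average over short vectors of $\Lambda$, in the manner of Plotkin's bound for codes.

\begin{proof}[Proof of Theorem~\ref{thm:converse}, part 1]
Suppose that $\delta\ge\frac32d+3$. Let $o_v\geq1$ be the number of orbits of $\Lambda_v$ on the $d-1$ elements of $\Omega_v$ other than the restriction of $z$.

If $o_v=1$, then the kernel of this action has index $d-1$, since $\Lambda_v$ is abelian. If also $v\perp e_1$, it follows that $\phi_v((d-1)e_1)=d$. By Lemma~\ref{lem:product}, this happens for at most $d-1$ vectors $v$. Allowing for $v=\pm e_1$, we obtain
\begin{equation}\label{eq:orbits}
o_v\ge2\quad\text{for all but at most $d+1$ unit vectors $v$.}
\end{equation}

The ball $\|n\|_1\le2$ contains $2\delta^2+2\delta+1$ points. Its intersection $S$ with a suitable coset of $\Lambda$ therefore has size $M>2\delta^2/d$. Put $S_v=S\cap H_v$ and $M_v=|S_v|$. A point of $S$ has at most two nonzero coordinates, so
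\begin{equation}\label{eq:Mv}
2(\delta-2)M\le\sum_vM_v\le2\delta M<\tfrac d\delta M^2<\tfrac23M^2 .
\end{equation}

The set $S_v$ lies in a coset of $\Lambda_v$. If $\omega\in\Omega_v$ has an orbit of size $\ell$, then $S_v$ splits into at most $\ell$ classes modulo the stabilizer of $\omega$. So $a-b$ fixes $\omega$ for at least $M_v^2/\ell$ ordered pairs $(a,b)\in S_v\times S_v$. Summing over the $d-1$ elements $\omega$ considered above gives
\[
o_vM_v^2\le\sum_{a,b\in S_v}\big(\phi_v(a-b)-1\big).
\]
Now sum over $v$. The terms with $a=b$ contribute $(d-1)\sum_vM_v$. Each pair $a\ne b$ contributes at most $4(d-1)$ in total, by Lemma~\ref{lem:product}. Using (\ref{eq:Mv}), we get
\[
\sum_vo_vM_v^2<\tfrac{14}3(d-1)M^2 .
\]
On the other hand, (\ref{eq:orbits}), (\ref{eq:Mv}) and the Cauchy--Schwarz inequality give
\[
\sum_vo_vM_v^2\ge\frac1\delta\Big(\sum_vM_v\Big)^2-(d+1)M^2>(4\delta-17-d)M^2\ge5(d-1)M^2 .
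\]
This is a contradiction.
\end{proof}

\begin{remark}\label{rem:small}
\upshape
For $d\le5$, Lemma~\ref{lem:product} gives the exact bound. Let $t$ be the number of vectors $v\perp e_1$ for which $(d-1)e_1$ acts nontrivially on $\Omega_v$. For $d\le3$ we have $t=0$. For $d=4,5$, a permutation of $d-1$ points whose order does not divide $d-1$ has a fixed point, so $\phi_v(e_1)\ge2$ for these $t$ vectors.

Taking $n=e_1$ and $n=(d-1)e_1$ gives $2^t\le d$ and $d^{2\delta-2-t}2^t\le d^{d-1}$. Hence $2\delta\le d+1$ if $t=0$, and $2\delta\le d+2$ otherwise. Thus $\delta\le1,2,3,3$ for $d=2,3,4,5$. These values are attained by Theorem~\ref{thm:perfect} and Example~\ref{ex:elliptic}.
\end{remark}

\section{Latin squares and Mealy automata}

In this section we prove the last assertion of Theorem~\ref{thm:main}. The subshifts are the space-time diagrams of quasigroup cellular automata (see \cite{Piv}).

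Let $W=\Z/d\Z$, and let $\pi_a\in\Sym(W)$, $a\in W$, be the rows of a Latin square. Define
\[
X_\pi=\{x\in W^{\Z^2}:x(i+1,j)=\pi_{x(i,j+1)}(x(i,j))\text{ for all }i,j\}.
\]
Any two of the symbols $x(i,j)$, $x(i+1,j)$, $x(i,j+1)$ determine the third. In particular, exchanging the two coordinates gives a subshift of the same kind. Each row determines all higher rows, and any sequence admits exactly $d$ rows directly below it.

The patterns on $B=[0,a]\times[0,b]$ correspond bijectively to the words $x(0,0)\dots x(a+b,0)$, and all words occur. An extension to the left, to the right or upward adds one free letter to this word. A downward extension replaces the word by one of its $d$ preimages. Hence $X_\pi$ is $d$-regular, and $k(B)=a+b+1$.

Consider the Mealy automaton with states and alphabet $W$, in which the state $a$ acts on words by the permutation
\[
g_a(bw)=\pi_a(b)\,g_b(w),\qquad b\in W,\ w\in W^*.
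\]
This is a reset automaton in the sense of \cite{SS}. For $t\ge1$, the columns $c_i=x(i,t-1)\dots x(i,0)\in W^t$ satisfy
\begin{equation}\label{eq:column}
c_{i+1}=g_{x(i,t)}(c_i).
\end{equation}

\begin{lemma}\label{lem:latin}
The symbols of $c_0$ and of row $t$ are jointly independent and uniform. The patterns on a box $B$ and on $B+n$ are independent whenever $\|n\|_\infty\ge k(B)$.
\end{lemma}
\begin{proof}
By (\ref{eq:column}), a pattern on $[-m,m]\times[0,t]$ is determined by $c_0$ and its top row. There are $d^{2m+1+t}$ such patterns, which proves the first claim.

For the second, let $B=[0,a]\times[0,b]$ and $t=k(B)$. By symmetry we may assume $n_2\ge t$. Then $x|_B$ is a function of $c_0$, while $x|_{B+n}$ is a function of row $t$.
\end{proof}

From now on let $d\ge5$. Put $\pi_0(b)=b$, $\pi_1(b)=b+1$ and $\pi_2(b)=\tau(b)+3$, where $\tau$ is the transposition $(0\,1)$. Since $\pi_2(b)-b\in\{2,3,4\}$, these permutations form a Latin rectangle. Every Latin rectangle can be completed to a Latin square \cite{Hall}, and we fix a completion. Note that $\pi_1$ and $\pi_2$ generate $\Sym(W)$.

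Let $G$ be the group generated by the $g_a$. Let $\Sym(W)$ act on words by changing the first letter only. Then $g_a=\pi_ag_0$, so $\Sym(W)\le G$. Let $K$ be the normal closure of $\Alt(W)$ in $G$. For $0\le u\le t$, let $Z_u$ be the set of pairs in $W^t\times W^t$ whose longest common prefix has length $u$. The group $G$ preserves each $Z_u$. The next proof uses a commutator argument familiar from branch groups.

\begin{lemma}\label{lem:branch}
The group $K$ acts transitively on each $Z_u$.
\end{lemma}
\begin{proof}
For $\kappa\in G$, let $\hat\kappa$ send $0w$ to $0\kappa(w)$ and fix all other words. Put $L=\{\kappa\in G:\hat\kappa\in K\}$. If $h\in\Sym(W)$ and $h(0)=a$, then $h^{-1}g_0h$ sends $0w$ to $0g_a(w)$. Conjugating by these elements and their inverses shows that $L$ is normal in $G$.

For $h\in\Alt(W)$, the element $\gamma_h=h^{-1}g_0^{-1}hg_0\in K$ sends $bw$ to $b\,(g_{h(b)}^{-1}g_b)(w)$. Take $h=(0\,1\,3)$ and $h'=(0\,2\,4)$, whose supports meet only in $0$. Then $[\gamma_h,\gamma_{h'}]=\hat\kappa$, where
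\[
\kappa=[g_1^{-1}g_0,\,g_2^{-1}g_0]=g_0^{-1}[\pi_1^{-1},\pi_2^{-1}]g_0 .
\]
So $L$ contains a nontrivial element of the simple group $\Alt(W)$, and hence $K\le L$.

By induction on the length of a word $w$, the group $K$ contains every map that applies an even permutation to the letter following the prefix $w$ and changes nothing else. Since $\Alt(W)$ is $2$-transitive, these maps carry any pair in $Z_u$ to any other, one letter at a time.
\end{proof}

\begin{proposition}\label{prop:allorders}
The subshift $X_\pi$ is mixing of all orders.
\end{proposition}
\begin{proof}
By approximation and multilinearity, it is enough to take locally constant $f_1,\dots,f_m$ with zero mean and $|f_j|\le1$, and to show that
\[
I=\int\prod_jf_j\circ\sigma^{n_j}\,d\mu\longrightarrow0
\]
along any sequence in which the points $n_j=(a_j,b_j)$ move away from each other. We may assume that each $f_j$ depends on a box in the positive quadrant and that $\min_jb_j=0$. After passing to a subsequence, $b_j$ is constant for $j$ in a nonempty set $J$, and $b_j\to\infty$ for $j\notin J$. Then $|a_i-a_j|\to\infty$ for distinct $i,j\in J$.

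There is $k$ such that, for $j\in J$ and any $t\geq k$, we can write $f_j\circ\sigma^{n_j}=\varphi_j(c_{a_j})$, where $\varphi_j$ is a fixed zero-mean function of the last $k$ letters. Fix $t>k$. The factors with $j\notin J$ are eventually functions of row $t$. Hence
\[
|I|^2\le\Big\|\mathbb E\Big[\prod_{j\in J}\varphi_j(c_{a_j})\,\Big|\,\text{row }t\Big]\Big\|_2^2=\mathbb E\prod_{j\in J}\varphi_j(c_{a_j})\overline{\varphi_j(c'_{a_j})},
\]
where $(c_i')$ is a conditionally independent copy of $(c_i)$ given row $t$.

By Lemma~\ref{lem:latin} and (\ref{eq:column}), the pairs $(c_i,c_i')$ form a stationary Markov chain with uniform distribution on $W^t\times W^t$. Each step applies the same random $g_a$ to both words. This chain is irreducible on each $Z_u$ by Lemma~\ref{lem:branch}. It is also aperiodic there. Indeed, $G$ permutes the cyclic classes through a cyclic group. The perfect group $\Alt(W)$ acts trivially on them, and therefore so does the transitive group $K$.

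It follows that the last expectation converges to
\[
\sum_{u=0}^t\frac{|Z_u|}{d^{2t}}\prod_{j\in J}\Big(\frac1{|Z_u|}\sum_{(c,c')\in Z_u}\varphi_j(c)\overline{\varphi_j(c')}\Big).
\]
For $u<t-k$, the last $k$ letters of $c$ and of $c'$ are independent and uniform on $Z_u$, so the corresponding term vanishes. The remaining terms have total weight $d^{k-t}$. Thus $\limsup|I|^2\le d^{k-t}$, and we let $t\to\infty$.
\end{proof}

\section{Function fields and subshifts of finite range}

In this section we construct the algebraic examples and show that their dimension cannot be increased.

\vspace{0.2cm}
\textbf{The construction.}
Let $q$ be a prime power, and let $u_1,\dots,u_\delta\in\F_q(t)$ be rational functions of degree one. Write $u^n=u_1^{n_1}\cdots u_\delta^{n_\delta}$ and define
\[
X_u=\big\{(\lambda(u^n))_{n\in\Z^\delta}\ :\ \lambda:\F_q(t)\to\F_q\text{ is $\F_q$-linear}\big\}.
\]
This is the set of configurations that satisfy all linear relations among the $u^n$, so it is an algebraic subshift. The patterns on a box $B$ are the linear functionals on $V_B=\operatorname{span}\{u^n:n\in B\}$.

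\begin{proposition}\label{prop:linear}
The subshift $X_u$ is $q$-regular. The patterns on $B$ and $B+n$ are independent whenever $\deg u^n\ge k(B)$.
\end{proposition}
\begin{proof}
Let $P_j$ be the space of binary forms of degree $j$ over $\F_q$. Write $u_i=\alpha_i/\beta_i$, where $\alpha_i,\beta_i$ is a basis of $P_1$. Then $\alpha_iP_j+\beta_iP_j=P_{j+1}$. By induction, for $B=\prod_i[0,m_i]$ and $m=\sum_im_i$,
\[
V_B=\beta_1^{-m_1}\cdots\beta_\delta^{-m_\delta}P_m .
\]
So $k(B)=\dim V_B=m+1$. Each new layer raises the dimension by one. Hence $X_u$ is $q$-regular, and $\mu$ is its Haar measure.

If $V_B\cap u^nV_B\ne0$, then $u^n$ is a ratio of two forms of degree $m$, and $\deg u^n<k(B)$. Otherwise the sum $V_B+V_{B+n}$ is direct, and the restrictions of a uniformly random functional to the two summands are independent.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:perfect}]
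First let $d=q$ be a prime power. If $\delta\le q$, choose distinct $a_1,\dots,a_\delta\in\F_q$ and put $u_i=t-a_i$. Then
\[
\deg u^n=\max\Big(\sum_{n_i>0}n_i,\ \sum_{n_i<0}|n_i|\Big)\ge\|n\|_\infty ,
\]
so $X_u$ has the independence property of Theorem~\ref{thm:main}. If $2\delta\le q+1$, choose the $u_i$ so that their zeros and poles are $2\delta$ distinct points of $\mathbb P^1(\F_q)$. Then $\deg u^n=\|n\|_1$, and $X_u$ is perfect.

For general $d$, take the direct product of these subshifts over the prime powers in the factorization of $d$. It is $d$-regular on $d$ symbols, its measure is the product measure, and $k(B)$ is the same as in each factor. So both independence properties pass to the product. Finite range follows because any two locally constant functions depend on a common box.

The last assertion of Theorem~\ref{thm:main} follows from Lemma~\ref{lem:latin} and Proposition~\ref{prop:allorders}. The non-existence part of Theorem~\ref{thm:perfect} follows from Proposition~\ref{prop:perfect}.
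\end{proof}

\begin{example}
For $u_i=t-a_i$, the subshift $X_u$ is given by the rule that $x(n+e_i)+a_ix(n)$ does not depend on $i$. For $q=\delta=2$ this is Ledrappier's subshift.
\end{example}

\begin{remark}
\upshape
For $q\ge3$, the perfect $\Z^2$-subshift $X_u$ is extendable and Ramanujan. By (\ref{eq:HS}), its transition matrix on columns of height $k$ has a nilpotent Jordan block of size $k$. So its transition graphs are not $r$-normal for any fixed $r$. The normality condition should therefore be dropped from the ``only if'' part of \cite[Corollary~8.1]{BGV}. The existence theorem of \cite{BGV} uses only the ``if'' part.
\end{remark}

\textbf{The bound for algebraic subshifts.}
We use two classical facts about a function field $K$ of genus $g$ with constant field $\F_\ell$ (see \cite[Theorems 3.11.3 and 5.2.3]{Sti}). If $K$ is the compositum of two subfields over $\F_\ell$ of indices $n_1,n_2$ and genera $g_1,g_2$, then Castelnuovo's inequality states that
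\[
g\le n_1g_1+n_2g_2+(n_1-1)(n_2-1).
\]
The Hasse--Weil bound states that the number $N_j$ of $\F_{\ell^j}$-points of the corresponding smooth projective curve is at most $\ell^j+1+2g\ell^{j/2}$. The degree of a nonconstant $u\in K$ is $[K:\F_\ell(u)]$.

\begin{lemma}\label{lem:places}
Let $K$ be generated over $\F_\ell$ by functions of degree at most $h$, and let $P$ be the number of its places of degree at most $h$. Then $P\le\ell^h+1$ if $h=1$, if $\ell\ge5$, or if $h$ exceeds an absolute constant. In the remaining cases, $P$ is bounded by an absolute constant.
\end{lemma}
\begin{proof}
We first show that $g\le(h-1)^2$, for real $h\geq1$, by induction on the number of generators. One generator gives $g=0$. Let $K=K'(u)$, where $K'$ is generated by the other generators, and put $m=[K:K']\le h$. Those generators have degree at most $h/m$ in $K'$. Hence
\[
g\le m(h/m-1)^2+(m-1)(h-1)\le(h-m)(h-1)+(m-1)(h-1)=(h-1)^2 .
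\]

If $h=1$, then $K$ is rational and $P=\ell+1$. Let $h\ge2$. Then
\[
P\le\frac{N_1+N_2}2+\sum_{j=3}^h\frac{N_j}j .
\]
Suppose $\ell\ge5$. For $j<h$ use $N_j\le h(\ell^j+1)$, which comes from a map of degree at most $h$ to $\mathbb P^1$. For $j=h$ use the Hasse--Weil bound. The resulting bound on $P/\ell^h$ decreases with $\ell$, so we evaluate it at $\ell=5$. It is $\frac{24}{25}$ for $h=2$ and less than $\frac{120}{125}$ for $h=3$. For $h\ge4$ we have
\[
\sum_{j<h}\frac{N_j}j\le\frac{6h}5\sum_{j<h}\frac{\ell^j}j\le\frac{2h}{h-1}\ell^{h-1}\le\frac8{15}\ell^h,\qquad
\frac{N_h}h\le\frac14\Big(1+\frac1{625}+\frac{18}{25}\Big)\ell^h<\frac7{15}\ell^h .
\]
Thus $P\le\ell^h$. If $\ell\le4$, the Hasse--Weil bound for all $j$ gives $P=O(\ell^h/h+h^3\ell^{h/2})$, which proves the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}, part 2]
Let $q=q(d)$ be a power of the prime $p$. The measure $\mu$ is the Haar measure of $X$. The dual group of $X$ is a finitely generated module over the Noetherian ring $R=\Z[\Z^\delta]$. The characters that depend only on a box $B$ form a subgroup of order $N(B)$.

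Since $p\mid d$, there are characters of order $p$. Hence some character $\chi\neq1$ has a prime annihilator $\mathfrak p$ containing $p$. Let $K$ be the field of fractions of $R/\mathfrak p\cong R\chi$, and let $u_i\in K$ be the image of $e_i$. By mixing, $\chi\circ\sigma^n\ne\chi$ for $n\ne0$. So the $u_i$ are multiplicatively independent, and in particular transcendental over $\F_p$.

Suppose that $\chi$ depends on the box $B_0$. For $B=\prod_i[0,m_i]$, the $\F_p$-span $V_B$ of $\{u^n:n\in B\}$ embeds in the group of characters depending on $B+B_0$. Its order is a power of $p$ dividing $N(B+B_0)$. Hence
\begin{equation}\label{eq:growth}
|V_B|\le Cq^{m_1+\dots+m_\delta},
\end{equation}
with $C$ independent of $B$. It follows that any two of the $u_i$ are algebraically dependent. So $K$ is a function field in one variable, with a finite constant field $\F_\ell$.

Put $D_i=[K:\F_p(u_i)]$. Choose a box $B$ such that $V_B$ contains a basis of $K$ over $\F_p(u_i)$. Then $\dim V_{B[ae_i]}\ge(a+1)D_i$ for all $a\geq0$, and (\ref{eq:growth}) gives $\ell^{\deg u_i}=p^{D_i}\le q$.

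Let $h=\max_i\deg u_i$, so that $\ell^h\le q$. The divisors of the $u_i$ have degree zero and are supported on the $P$ places of degree at most $h$. They are linearly independent, because $\F_\ell^\times$ is finite. Hence $\delta\le P-1$. By Lemma~\ref{lem:places}, we get $\delta\le q$ if $q$ is prime (then $h=1$), if $p\ge5$, or if $q$ is sufficiently large.
\end{proof}

\begin{example}\label{ex:elliptic}
Let $K$ be the function field of the elliptic curve $\eta^2+\eta=\xi^3$ over $\F_2$. Its rational points $P_0=\infty,P_1,P_2$ form a group of order three. The function $\xi$ has divisor $P_1+P_2-2P_0$, and $\xi+1$ has divisor $Q_0-2P_0$, where $Q_0$ is a place of degree two. Translations give functions $\xi_j$ and $w_j$, $j=0,1,2$, with
\[
\operatorname{div}\xi_j=P_0+P_1+P_2-3P_j,\qquad\operatorname{div}w_j=Q_j-2P_j .
\]
The places $Q_j$ are distinct, because the divisors $2P_j$ are pairwise inequivalent. So $u=(w_0,w_1,w_2,\xi_0,\xi_1)$ consists of five multiplicatively independent functions of degree two.

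Let $V$ be the Riemann--Roch space $L(3P_0)$. Let $X$ be the subshift over the alphabet $V^*$ consisting of the configurations $x(n)=(f\mapsto\lambda(u^nf))$, where $\lambda:K\to\F_2$ is linear. Its patterns on $B$ are the functionals on $V_B=\sum_{n\in B}u^nV$.

Let $D$ be a divisor of degree at least three, and let $y$ be a function of degree two with divisor $D_0-D_\infty$, where $D_0$ and $D_\infty$ are its divisors of zeros and poles. Then $L(D)\cap yL(D)=L(D-D_0)$, and the Riemann--Roch theorem gives $L(D)+yL(D)=L(D+D_\infty)$. So each new layer raises $\dim V_B$ by two, and $X$ is a $4$-regular algebraic $\Z^5$-subshift. It has finite range: $V_B$ is a finite set, so $V_B\cap u^nV_B\ne0$ for only finitely many $n$.

If we keep only $w_0,w_1,w_2$, the divisors have disjoint supports. Then $V_{B^v}\cap V_{B^w}=V_B$ for $v\perp w$, so compatible patterns on $B^v$ and $B^w$ occur together. This gives an extendable $4$-regular $\Z^3$-subshift of finite range, although no $4$-regular $\Z^3$-subshift is perfect.
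\end{example}

\end{document}
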